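\documentclass[prl,onecolumn,amsmath,amssymb,amsfonts]{revtex4}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Sharp limit of validity of the Landau dynamics of a trapped grey soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a grey soliton of depth $u$ in a one-dimensional trap moves as a particle of mass $2m$, with error bounds that are uniform as $u\to0$ and the turning points approach the edge of the condensate. The density profile survives an oscillation, for every launching point, if and only if $(u/c_0)^3\gg(\xi/L)\ln(L/\xi)$. The accepted condition, which has no logarithm, is therefore not sufficient. The energy lost between the edge and the centre of the trap, and the wave that carries it away, are found explicitly.
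\end{abstract}
\maketitle

Since grey solitons were created in Bose--Einstein condensates~\cite{exp}, their motion in a trap has been studied by many methods. Busch and Anglin~\cite{BA} found the oscillation frequency $\omega_x/\sqrt2$, which was also recovered in the Korteweg--de Vries (KdV) limit~\cite{Huang}. Konotop and Pitaevskii~\cite{KP} treated the soliton as a Landau quasiparticle. They concluded that at any depth $u=\sqrt{c^2-v^2}$ it keeps its energy and its density profile and moves with mass $2m$, provided that
\begin{equation}
u/c_0\gg(\xi/L)^{1/3}. \label{KPcond}
\end{equation}
Here $v$ is the soliton velocity, $c$ is the local sound speed, $c_0$ and $\xi$ are the central sound speed and healing length, and $2L$ is the length of the condensate. Sound emission was studied numerically in~\cite{Parker}, and by a formal expansion at fixed depth in~\cite{PFK}. The lifetime estimate of~\cite{WG} again puts the breakdown of the quasiparticle picture at the scale (\ref{KPcond}).

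These arguments do not control their errors. Rigorous results exist for bright and KdV solitons in slowly varying media~\cite{rig}. For grey solitons, the closest theorem we know is that of Holmer and Malik~\cite{HM}. They justify the effective dynamics for logarithmically many slow time units and identify the radiation. In their model, however, the external field couples to the momentum density, so that the background is uniform, and the soliton stays away from both the black and the sonic limit. A shallow soliton in a trap visits both limits in every oscillation.

This paper determines the range of depths in which Landau dynamics holds for the Gross--Pitaevskii (GP) equation
\begin{equation}
i\hbar\Psi_t=-\frac{\hbar^2}{2m}\Psi_{xx}+U(x)\Psi+g_1|\Psi|^2\Psi .
\end{equation}
We first state the results. We then split the energy exactly into the parts belonging to the soliton and to the radiation, and finally compute the exchange between them. The soliton is followed through its Zakharov--Shabat eigenvalue~\cite{ZS}, as in the perturbation theory of~\cite{KN}, but the solution is not expanded.

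\paragraph{Soliton and background.}
We put $\hbar=m=g_1=\mu=1$, so that $c_0=1$, and take $U(x)=V(\epsilon x)$ with $\epsilon\sim\xi/L$. The function $V$ is smooth, $V(0)=V'(0)=0$, $\inf V''>0$, and its derivatives of order two and higher are bounded. The harmonic trap is an example. With $\Psi=e^{-it}\psi$,
\begin{equation}
i\psi_t=-\tfrac12\psi_{xx}+(|\psi|^2-n)\psi,\qquad n(x)=1-U(x). \label{GP}
\end{equation}
Schwartz initial data give global solutions that stay in the Schwartz class~\cite{Carles}. Let $\eta>0$ be the ground state, $\frac12\eta''=(\eta^2-n)\eta$, and write $\psi=\eta w$. An integration by parts~\cite{LM} shows that the conserved grand canonical energy, measured from the ground state, is
\begin{equation}
E=\frac12\int\left[\eta^2|w_x|^2+(|\psi|^2-\eta^2)^2\right]dx .
\end{equation}
We place Tsuzuki's soliton~\cite{Ts}, of energy $\frac43u^3$, on this background:
\begin{equation}
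\psi(x,0)=\eta(x)\,\frac{iv_0+u\tanh u(x-x_0)}{\sqrt{n(x_0)}},\qquad n(x_0)=u^2+v_0^2 . \label{data}
\end{equation}
The law of~\cite{KP} is
\begin{equation}
2\ddot X=-U'(X), \label{Newton}
\end{equation}
and it conserves $n(X)-\dot X^2$. Let $X_*(t)$ be its solution with data $(x_0,v_0)$, and let $c_*(t)=\sqrt{n(X_*(t))}$. For a time interval $[0,t_1]$ define
\begin{equation}
\delta=\frac{\epsilon}{u^3},\qquad \Lambda=1+\ln\frac{\max_{[0,t_1]}c_*}{u}.
\end{equation}
Condition (\ref{KPcond}) says that $\delta\ll1$.

\paragraph{Landau dynamics and its limit of validity.}
The position $X(t)$ and the depth $k(t)$ of the actual soliton are defined spectrally in (\ref{Xk}) below. Its Landau energy is $\cE=\frac43k^3$. The remaining density perturbation is
\[
n_{\rm rad}=|\psi|^2-\eta^2+k^2\sech^2k(x-X).
\]

\smallskip\noindent{\bf Theorem.} {\it For every $T>0$ there are $\gamma_0,C>0$, depending only on $V$ and $T$, with the following property. Let $t_1\le T/\epsilon$ and $\delta\Lambda\le\gamma_0$.

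{\rm(i)} One has $|k(0)/u-1|\le C\delta^{1/2}$. There is a solution $X_0$ of {\rm(\ref{Newton})}, with $X_0(0)=x_0$ and $|\dot X_0(0)-v_0|\le C\delta^{1/2}u^2/c_*(0)$, such that on $[0,t_1]$
\begin{equation}
|X-X_0|\le\frac{C\Lambda}{u},\qquad |\cE(t)-\cE(0)|+\int n_{\rm rad}^2\,dx\le C\epsilon\Lambda . \label{law}
\end{equation}

{\rm(ii)} Suppose that $c_*$ is monotone on $[0,t_1]$. Let $F$ be the value of $|U'|$ at the edge $n=0$ on the side where the orbit lies. Then
\begin{equation}
\left|\,\cE(0)-\cE(t_1)-F\Big|\ln\frac{c_*(t_1)}{c_*(0)}\Big|\,\right|\le C\epsilon\Lambda^{4/5}. \label{loss}
\end{equation}

{\rm(iii)} Suppose that $c_*$ increases and $c_*(t_1)\le1/(10\Lambda)$. Let $y$ be the signed distance from $X(t_1)$, positive towards the centre of the trap. Then $\int(n_{\rm rad}-n_{\rm sh})^2dx\le C\epsilon\Lambda^{1/2}$ at time $t_1$, where
\begin{equation}
n_{\rm sh}=-\frac{F}{\sqrt{u^2+Fy}}\quad\text{for }0<Fy<u^2\frac{c_*(t_1)}{c_*(0)},\qquad n_{\rm sh}=0\quad\text{elsewhere}. \label{shelf}
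\end{equation}}

\noindent{\bf Corollary.} {\it Let $\epsilon\to0$ and let $u=u(\epsilon)$ satisfy $\delta\to0$. Fix $T$ so that $T/\epsilon$ exceeds the periods of {\rm(\ref{Newton})}. The deformation of the profile,
\[
\sup_{0\le t\le T/\epsilon}\ \inf_{x'}\ u^{-3}\int\left[|\psi|^2-\eta^2+u^2\sech^2u(x-x')\right]^2dx,
\]
tends to zero for every choice of the launching point if and only if}
\begin{equation}
\frac{u^3}{\epsilon\ln(1/\epsilon)}\to\infty . \label{sharp}
\end{equation}

Under (\ref{sharp}) the soliton thus stays within $O(\Lambda)$ of its own widths from an orbit of mass $2m$, also through the turning points, where the density at its centre vanishes. In a harmonic trap, a shallow soliton launched at a turning point or at the centre loses in the first quarter period the fraction
\begin{equation}
\frac{\Delta\cE}{\cE}\simeq\frac{3}{\sqrt2}\,\frac{\xi}{L}\left(\frac{c_0}{u}\right)^3\ln\frac{c_0}{u}
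\end{equation}
of its energy, as long as this fraction is small.

There are two points of contact with formal theory. The damping term of~\cite{PFK}, if extrapolated to the edge, gives $\dot\cE=-F^2/2c$ with $|\dot c|=F/2$, and its integral agrees with (\ref{loss}). The wave (\ref{shelf}) is the analogue of the shelf of a perturbed KdV soliton~\cite{KN,shelf}. What is new here is the proof, its uniformity in the depth down to a finite relative loss, and the criterion (\ref{sharp}).

\paragraph{Rescaling and the ground state.}
From now on we measure $x$, $t$ and $\psi$ in units of $1/u$, $1/u^2$ and $u$. Equation (\ref{GP}) keeps its form, the initial depth is $1$, and the central sound speed is $N=1/u$. Now
\[
n=N^2[1-V(\delta x/N^2)],\qquad |n''|\lesssim\delta^2/N^2,\qquad t_1\le TN/\delta .
\]
Moreover $|n'|\lesssim\delta$ where $n\ge0$, and $|n'|\asymp F\asymp\delta$ where $0\le n\le N^2/2$. In the error terms of the Theorem, $\epsilon$ becomes $\delta$. Implied constants depend only on $V$ and $T$, the letter $b$ denotes small positive constants of this kind, and $\|\cdot\|$ is the $L^2$ norm. Note that $\delta\le\gamma_0$.

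We shall need the bounds
\begin{equation}
|\eta^2-n|+|\eta'|\lesssim\delta/\sqrt n\qquad\text{where } n\ge1/4. \label{gs}
\end{equation}
To prove them at a point $x_1$, put $c_1^2=n(x_1)$, $z=c_1(x-x_1)$, $\eta=c_1\phi$ and $\delta_1=\delta/c_1^3$. Then $\frac12\phi''=(\phi^2-1-e)\phi$, where $|e|\le\min(C\delta_1|z|,\frac12)$ for $|z|\le b/\delta_1$. The functions $A\cos\frac12(z-z_0)$ with $0<A\le\frac12$ are strict subsolutions on $|z-z_0|<\pi$. The functions $A/[1-(z-z_0)^2]$ with $A\ge3$ are strict supersolutions on $|z-z_0|<1$. Varying $A$ continuously shows that $\frac12\le\phi\le3$ on a slightly shorter interval. The maximum principle for
\[
\tfrac12(\phi-1)''=\phi(\phi+1)(\phi-1)-e\phi
\]
then gives $|\phi-1|\lesssim\delta_1\cosh z$. Hence also $|\phi'(0)|\lesssim\delta_1$, which proves (\ref{gs}). Where $n<1/4$, the maximum principle gives $\eta\lesssim1$.

With $S=\sech(x-x_0)$, the data (\ref{data}) therefore satisfy
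\begin{equation}
\big\||\psi|^2-\eta^2+S^2\big\|+\|\eta w_x-S^2\|+|\psi(x_0)-iv_0|\lesssim\delta^{1/2}. \label{close}
\end{equation}
Nothing else about the data is used, so the results hold for all Schwartz data obeying (\ref{close}). In particular $E\lesssim1$. By Sobolev's inequality on unit intervals, $|w|\lesssim1$ where $n\ge1/4$, at all times.

\paragraph{Spectral definition of the soliton.}
We work on an interval around the soliton on which the sound speed exceeds the soliton speed. For the orbit $X_0$, which is fixed below, put
\[
v=\dot X_0,\qquad c=\sqrt{n(X_0)},\qquad J_0(t)=\{x:\ n(x)\ge c(t)^2-\tfrac12\}.
\]
If $\max c_*>N/10$, put $M=N$. Otherwise the orbit stays near one edge, say the right one. In that case put $M=6\max c_*$ and keep only the part of $J_0$ where $x>0$ and $n\le M^2$. In both cases
\[
t_1\lesssim M/\delta,\qquad \ln M\lesssim\Lambda\le\gamma_0/\delta .
\]
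(In the second case the first bound follows from $|\ddot X_*|\asymp\delta$.) Let $J(t)=[x_-,x_+]$ be $J_0(t)$ shifted by $\vartheta t/(1+t)$, with $\vartheta\in[0,1]$ to be chosen. The interval $J(0)$ depends neither on $\vartheta$ nor on $v(0)$.

On $J$ consider the Zakharov--Shabat problem in its real form,
\begin{equation}
\cL f\equiv-i(f'+\psi\bar f)=\lambda f,\qquad f(x_\pm)^2\in\pm[0,\infty)\,\psi_\pm . \label{ZS}
\end{equation}
Here $\psi_\pm$ is the average of $\psi$ around $x_\pm$ with a fixed smooth weight of unit width. This is a self-adjoint real Dirac system with separated boundary conditions. Its eigenvalues are simple, its eigenfunctions have no zeros, and both depend smoothly on $t$ while $\psi_\pm\ne0$. If the energy near $x_\pm$ is small, then $\psi$ is nearly constant there and $|\psi|\ge\frac12$. Consequently
\begin{equation}
\pm\re(\bar\psi f^2)\ge0\quad\text{at }x_\pm . \label{sign}
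\end{equation}

Let us find the soliton eigenvalue at $t=0$. One has $\cL^2f=-f''+|\psi|^2f-\psi_x\bar f$. Integration by parts, with (\ref{close}) and (\ref{sign}), gives
\[
\|\cL f\|^2-v_0^2\|f\|^2\ge\int_J\left[|f'|^2+\tfrac12|f|^2-2S^2(\re f)^2\right]dx-C\delta^{1/2}\|f\|_{H^1}^2 .
\]
The operator $-\partial_x^2-2S^2$ annihilates $\tanh(x-x_0)$. Factoring out this solution shows that its form on $J$ is nonnegative on real functions vanishing at $x_0$. By the min--max principle, $\cL^2-v_0^2$ has at most one eigenvalue below $\frac14$.

Let $f_0$ be $S/\sqrt2$, cut off smoothly at distance $b/\delta$ from $x_0$. By (\ref{close}), both $(\cL^2-v_0^2)f_0$ and $(\cL-v_0)f_0$ are $O(\delta^{1/2})$ in $L^2$. The spectral theorem and the form bound above give a normalized eigenpair with
\begin{equation}
\|f-f_0\|_{H^1}+|\lambda-v_0|+|\lambda^2-v_0^2|\lesssim\delta^{1/2}. \label{init}
\end{equation}
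We define $X_0$ by $X_0(0)=x_0$ and $v(0)=\lambda(0)$. It satisfies the condition in (i). Also $c^2-v^2=1+O(\delta^{1/2})$, and Gronwall's inequality gives $|c-c_*|\lesssim\delta^{1/2}$.

Follow this eigenpair in time, with $\|f\|=1$, and write $f=re^{i\theta}$. Define
\begin{equation}
\tau(x)=2\int_{x_-}^xr^2dx'-1,\qquad \tau(X)=0,\qquad \kappa=\sqrt{n-\lambda^2},\qquad k=\kappa(X). \label{Xk}
\end{equation}
For a soliton on a uniform background, $X$, $\lambda$ and $k$ are its centre, velocity and depth, and $\tau=\tanh k(x-X)$. By (\ref{init}), $k(0)-1$ and $X(0)-x_0$ are $O(\delta^{1/2})$. We put $y=X-x$ and $\langle A\rangle=\int_JAr^2dx$.

The ends of $J$ will produce terms bounded by
\[
(M/\delta)^Ce^{-b/\delta}\big(1+|\psi_x(x_-,t)|+|\psi_x(x_+,t)|\big).
\]
We call such terms {\it negligible}. Since $E\lesssim1$, the average of $|\psi_x(x_\pm,t)|$ over $\vartheta$ is $O(1+t^{-1/2})$. We can thus fix $\vartheta$ so that the last factor has time integral $O(M/\delta)$. For small $\gamma_0$, every negligible term then has time integral $O(e^{-b/2\delta})$. Such terms are omitted from the inequalities below.

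\paragraph{Energy of the soliton and of the radiation.}
Extend $f$ by zero outside $J$, and define
\begin{gather}
P_1=|\psi|^2-\eta^2+2kr^2,\qquad P_2=\eta w_x-2kf^2,\nonumber\\
\cR=\tfrac12\|P_1\|^2+\tfrac12\|P_2\|^2+2k\|f'+k\tau f\|_{L^2(J)}^2 . \label{R}
\end{gather}
All three terms vanish for an exact soliton, and $\cR(0)\lesssim\delta$ by (\ref{close}) and (\ref{init}). The equation $\cL^2f=\lambda^2f$ is a Riccati equation for $\zeta=f'/f=a+i\beta$:
\begin{equation}
\zeta'+\zeta^2=|\psi|^2-\lambda^2-\psi_x\bar f/f=\kappa^2+Q+B-4kr^2, \label{Ric}
\end{equation}
where
\[
Q=P_1-P_2\bar f/f,\quad \|Q\|^2\le4\cR,\qquad B=\eta^2-n-\eta'w\bar f/f,\quad |B|\lesssim\delta/\sqrt n .
\]
Expanding squares, and integrating the real part of (\ref{Ric}) against $r^2$, we obtain
\begin{align*}
E&=\tfrac12\|P_1\|^2+\tfrac12\|P_2\|^2-2k\langle\re Q\rangle+4k^2\langle r^2\rangle,\\
\langle\re Q\rangle&=[ar^2]_{x_-}^{x_+}-\|f'\|^2-\langle\kappa^2+\re B\rangle+4k\langle r^2\rangle,\\
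\|f'+k\tau f\|^2&=\|f'\|^2+k[\tau r^2]_{x_-}^{x_+}-2k\langle r^2\rangle+k^2/3 .
\end{align*}
Together these give the exact identity
\begin{equation}
E=\cR+2k\langle\kappa^2+\re B\rangle-\tfrac23k^3-2k\big[(a+k\tau)r^2\big]_{x_-}^{x_+}. \label{id}
\end{equation}
It is a version, with remainder, of Keller's sharp bound for one eigenvalue~\cite{Keller}. The velocity enters only through $\kappa$. This is why the black and the nearly sonic soliton can be treated together.

\paragraph{Shape of the soliton.}
We use a continuity argument. Fix a small $\gamma$, take $\gamma_0$ much smaller, and consider the largest interval $[0,t']\subset[0,t_1]$ on which
\begin{equation}
\cR\le\gamma^2,\qquad |X-X_0|\le\gamma/\delta,\qquad|\lambda-v|\le\gamma/M . \label{boot}
\end{equation}
There $k=1+O(\gamma)$, $|X-x_\pm|\ge b/\delta$, and on $J$ we have $\kappa^2\ge0.4$ and $|\kappa'|\lesssim\delta/\kappa$.

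Since $\tau'=2r^2$, the function $e=\tau'-k(1-\tau^2)$ satisfies
\begin{equation}
e'=4\re[\bar f(f'+k\tau f)],\qquad e(x_\pm)=2r^2(x_\pm). \label{e}
\end{equation}
Its oscillation is $O(\gamma)$, and $\int_Je\,dx\le2$. Hence $|e|\lesssim\gamma+\delta$. As $\gamma\to0$, the monotone function $\tau$ therefore tends uniformly to $\tanh k(x-X)$, and $2r^2$ tends uniformly to $k\sech^2k(x-X)$. Choose a large constant $y_0$, and then $\gamma$ small. In the core $|y|\le y_0$ we have $r\asymp1$, and $|\zeta|\lesssim1$ because $f''$ is bounded in $L^2$ there. Outside the core $r^2$ is small in $L^2$. In particular the energy near $x_\pm$ is small, so (\ref{sign}) holds. It means that $a(x_-)\ge0\ge a(x_+)$.

Outside the core, (\ref{Ric}) gives $a'\ge\kappa^2-a^2-C\delta-|q|$ with $\|q\|$ small. While $|a|\le\frac34\kappa$, the function $a$ thus gains at least $\frac14\int\kappa^2dx-C\|q\|^2$ over any interval. Starting from $a(x_-)\ge0$, it reaches $\frac34\kappa$ within a distance $O(1/\kappa)$, and then stays above $\kappa/2$ up to the core. The mirror argument applies on the right. Hence
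\begin{equation}
\frac{r^2(x')}{r^2(x)}\lesssim\exp\Big(-\Big|\int_{x'}^x\kappa\Big|\Big)\quad\text{if $x$ lies between $x'$ and $X$}. \label{decay}
\end{equation}
In particular $r^2\lesssim e^{-|y|/2}$. Also $|\zeta|=|i\lambda-\psi\bar f/f|\lesssim M$, so the boundary term in (\ref{id}) is exponentially small. The identity becomes
\begin{equation}
E=\cE+\cR+O(\delta). \label{split}
\end{equation}

Integrating (\ref{e}) from the nearer end now gives $|e|\lesssim\cR^{1/2}e^{-|y|/4}+e^{-b/\delta}$. The difference $d=\tau-\tanh k(x-X)$ solves $d'+k[\tau+\tanh k(x-X)]d=e$ with $d(X)=0$. This equation is damped in both directions away from $X$, so $\|d'\|\lesssim\|e\|$. Since $n_{\rm rad}=P_1-kd'$ on $J$,
\begin{equation}
\|n_{\rm rad}-P_1\|\lesssim\|f'+k\tau f\|+\delta\lesssim\cR^{1/2}+\delta . \label{prof}
\end{equation}
(In the bound on $e$ only the last term of $\cR$ was used.)

\paragraph{Equations of motion.}
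Let $D=\partial_t+\lambda\partial_x$, and define real functions $g$ and $h$ by
\begin{equation}
Df+\tfrac i2\left[(|\psi|^2-n)f+\psi_x\bar f\,\right]=(g+ih)f . \label{Lax}
\end{equation}
Apply the real-linear operator $\varphi\mapsto\varphi'-i\lambda\varphi+\psi\bar\varphi$, which annihilates $f$, to both sides. With $\sigma=\dot\lambda-n'/2$, the left side gives
\[
i\sigma f+\left[-\psi_t+\tfrac i2\psi_{xx}-i(|\psi|^2-n)\psi\right]\bar f=i\sigma f,
\]
by (\ref{GP}). The right side gives $(g'+ih')f-2ih\psi\bar f$. Therefore
\begin{equation}
h'+2ah=\sigma,\qquad g'=-2(\lambda-\beta)h . \label{gh}
\end{equation}
Put $\alpha=a-\kappa$. We eliminate $\psi$ from (\ref{Lax}) by means of (\ref{Ric}) and
\begin{equation}
|\psi|^2-n=|\zeta|^2-\kappa^2-2\lambda\beta . \label{dens}
\end{equation}
The result is
\begin{equation}
D\ln r=g-a\beta-\tfrac12\beta',\qquad
D\theta=h+2\lambda\beta-\kappa\alpha+\tfrac12a'-\tfrac12(\alpha^2+3\beta^2). \label{Dlog}
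\end{equation}
The first equation can also be written as $(r^2)_t+[(\lambda+\beta)r^2]_x=2gr^2$.

The speeds $\dot x_\pm$ and the derivatives $\dot\psi_\pm$ are bounded by powers of $M$. The boundary condition and the imaginary part of (\ref{Lax}) then show that $r^2h$ is negligible at $x_\pm$. Since $(r^2h)'=\sigma r^2$ and $\|f\|=1$, both $\langle\sigma\rangle$ and $\langle g\rangle$ are negligible. Thus $\dot\lambda=\langle n'\rangle/2$ up to a negligible term. Integrating (\ref{gh}) with (\ref{decay}) and $|\lambda-\beta|\le|\psi|\lesssim\sqrt n$, we get
\begin{equation}
|\sigma|+\kappa|h|\lesssim\frac{\delta^2}{N^2}(1+|y|),\qquad |g(X)|+\langle|g|\rangle\lesssim\frac{c\,\delta^2}{N^2}. \label{hb}
\end{equation}
Here $h$ also contains the term $(r^2h)(x_\pm)/r^2(x)$. It is negligible at distance $b/\delta$ from the ends, and by (\ref{decay}) it contributes negligibly to $\langle|g|\rangle$.

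Differentiating $\tau(X)=0$ gives $|\dot X|\lesssim c$. Differentiating $k^2=n(X)-\lambda^2$ gives
\begin{equation}
\dot\cE=2n'(X)\dot Y+O(c\,\delta^2/N^2),\qquad Y(t)=\int_0^tk(\dot X-\lambda)\,dt' . \label{Edot}
\end{equation}
So the energy changes only through the slip $Y$ of the soliton relative to its spectral velocity. It remains to compute $Y$.

For $x<X$ put $\Phi=\ln r+\int_x^X\kappa\,dx'$, so that $\Phi_x=\alpha$. Since $D\kappa=-\lambda\sigma/\kappa$, equations (\ref{gh}) and (\ref{Dlog}) yield
\begin{equation}
D\Phi=\dot Y+\Gamma-\kappa\beta-\alpha\beta-\tfrac12\beta',\qquad
\Gamma=g(X)-\int_x^X\left[\frac{\lambda(h'+2\alpha h)}{\kappa}+2\beta h\right]dx' . \label{DPhi}
\end{equation}
The slip can therefore be read off far from the soliton, where $\Phi$ and $\theta$ obey nearly linear acoustic equations. Let $H(x,t)$ rise from $0$ to $1$ to the left of $X$, let $Z(x,t)$ be compactly supported there, and put
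\[
G=\int(H_x\Phi+Z_x\theta)\,dx=\ln r(X)-\int(H\alpha+Z\beta)\,dx .
\]
These and the following integrals are over $x<X$. From (\ref{Dlog}) and (\ref{DPhi}),
\begin{align}
\dot G={}&\dot Y+\tfrac12\int Z_x\kappa'+\int(H_x\Gamma+Z_xh)-\int(R_1\alpha+R_2\beta)\nonumber\\
&-\int\left[H_x\alpha\beta+\tfrac12Z_x(\alpha^2+3\beta^2)\right], \label{Gdot}\\
R_1={}&DH+\kappa Z_x+\tfrac12Z_{xx},\qquad R_2=DZ+\kappa H_x-2\lambda Z_x-\tfrac12H_{xx}.\nonumber
\end{align}

\paragraph{Passage near the edge.}
Consider a time interval on which $c\le M/5$, with the orbit near the right edge. The left edge is reduced to this case by $x\to-x$, $\lambda\to-\lambda$, $f\to if$. With $c_{\min}$ and $c_{\max}$ the extreme values of $c$ on the interval, put
\[
s=\frac{c}{c_{\min}},\qquad\Lambda_s=1+\ln\frac{c_{\max}}{c_{\min}},\qquad K^2=\Lambda+\frac1\delta\sup_{[0,t']}\cR,\qquad
\nu=\frac\delta c\left(s^{-1/2}+\frac{c^2}{N^2}\right).
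\]
Then $1\le s\lesssim c$, $\Lambda_s\lesssim K^2$ and $\delta K^2\lesssim1$. Since $|\dot v|\asymp\delta$ and $c\ge\max(c_{\min},|v|)$, the interval has length $O(c_{\max}/\delta)$, and $\int\nu\,dt\lesssim1$.

We choose the step of $H$ to travel with the sound. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. With $\kappa_0^2=n-v^2$ and $z=\kappa_0^2/s$, set
\begin{equation}
H=\chi(z),\qquad Z=\frac{v\sqrt s}{2c^2}\,\chi\!\left(\frac z{2s}\right)\int_0^z\sqrt{z'}\,\chi'(z')\,dz' .
\end{equation}
These formulas are used on the stretch $\Sigma$ that runs leftwards from $X$ to the first point where $z=6s$. Further left, $H=Z=0$. On $\Sigma$ we have $n\le8c^2\le M^2/3$, so $\Sigma$ is at distance at least $b/\delta$ from $x_-$. Moreover
\[
n\asymp c^2,\qquad\kappa^2\asymp1+\delta y,\qquad|\Sigma|\lesssim s^2/\delta,\qquad\|1/\kappa\|_{L^2(\Sigma)}^2\lesssim\Lambda_s/\delta .
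\]
The functions $H_x$ and $Z$ vanish for $y<b/\delta$.

We first bound $\alpha$ and $\beta$ on $\Sigma$. By (\ref{Ric}),
\[
(\zeta-\kappa)'+(\zeta+\kappa)(\zeta-\kappa)=Q+B-4kr^2-\kappa' ,
\]
and $\re(\zeta+\kappa)\ge\kappa$ between $x_-+O(1)$ and the core. Since $\kappa$ varies slowly, Schur's test shows that the kernel $\kappa(x)\exp(-\int_{x'}^x\kappa)$, $x'<x$, is bounded on $L^2$. Integrating the equation gives $|\zeta-\kappa|\lesssim1$ and an $L^2$ bound for $\kappa|\zeta-\kappa|$. Equation (\ref{dens}) then gives the same bound for $|\lambda\beta|$. Thus
\begin{equation}
\kappa|\alpha|+c|\beta|\lesssim p+e^{-y/2},\qquad\|p\|^2\lesssim\cR+\delta\Lambda_s\lesssim\delta K^2 . \label{ab}
\end{equation}
On the supports of $H_x$ and $Z$ the exponential can be absorbed in $p$.

Next we estimate $R_1$ and $R_2$. We use
\[
|\lambda-v|\lesssim1/c,\qquad|\kappa^2-\kappa_0^2|\lesssim1,\qquad\lambda v=c^2+O(1),\qquad\dot c/c=vn'(X_0)/2c^2 .
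\]
The zone $2\le z\le3$ has length $\asymp s/\delta$. In it $\kappa\asymp\sqrt s$, $|n'-n'(X_0)|\lesssim\delta s/N^2$, $H_x=\chi'n'/s$ and $Z_x=v\kappa_0H_x/2c^2$. Hence, in this zone,
\begin{align*}
DH+\kappa Z_x&=\chi'(z)\left[\frac{\lambda n'-vn'(X_0)}{s}+\frac v{2c^2}\Big(\frac{\kappa\kappa_0}{s}n'-zn'(X_0)\Big)\right]=O(\nu),\\
\kappa H_x-2\lambda Z_x&=(\kappa-\lambda v\kappa_0/c^2)H_x=O(\delta s^{-3/2}),\\
\tfrac12\int Z_x\kappa'&=\frac v{8c^2}\int\frac{\kappa_0}{\kappa}\,n'H_x=\frac{\dot c}{4c}+O(\nu).
\end{align*}
Elsewhere $H_x=0$, and $Z_x\ne0$ only in the zone $4s\le z\le6s$. That zone has length $\asymp s^2/\delta$, and in it $\kappa\asymp s$ and $Z_x=O(\delta s^{-3/2}/c)$. It adds $O(\nu)$ to $\int Z_x\kappa'$. On all of $\Sigma$,
\[
Z=O(\sqrt s/c),\qquad DZ=O(\delta\sqrt s/c^2),
\]
and a second $x$-derivative of $H$ or $Z$ gains a further factor $\delta/s$. Altogether
\[
\|R_1/\kappa\|+\|R_2/c\|\lesssim\delta^{-1/2}\nu .
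\]
By (\ref{ab}), the linear term $\int(R_1\alpha+R_2\beta)$ in (\ref{Gdot}) is $O(K\nu)$, and the quadratic term is $O(\delta K^2\nu)=O(\nu)$.

By (\ref{hb}), $|h|\lesssim\delta\kappa/N^2$ on $\Sigma$, so $\int Z_xh=O(\nu)$. In $\Gamma$ we integrate $h'/\kappa$ by parts and use $\int_\Sigma(|\alpha|+|\beta|)\lesssim K\Lambda_s^{1/2}$. This gives $|\Gamma|\lesssim c\,\delta N^{-2}K\Lambda_s^{1/2}$. Thus
\begin{equation}
\dot G=\dot Y+\frac{\dot s}{4s}+O\big(K\nu+c\,\delta N^{-2}K\Lambda_s^{1/2}\big). \label{G1}
\end{equation}

Finally we evaluate $G$ itself. The term $\ln r(X)$ is $O(1)$, and $\int Z\beta=O(K)$ by (\ref{ab}). The real part of (\ref{Ric}) reads
\[
2\kappa\alpha=\re Q-\kappa'+\left(\re B-4kr^2-\alpha'-\alpha^2+\beta^2\right).
\]
Multiply by $H/2\kappa$ and integrate. The terms in parentheses contribute $O(1)$: for $B$ use $\int H/\kappa\lesssim\sqrt s/\delta$, integrate $\alpha'$ by parts, and use (\ref{ab}) for the squares. Also $-\int H\kappa'/2\kappa=\frac14\ln s+O(1)$. Therefore
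\begin{equation}
G=-\tfrac14\ln s-\tfrac12I+O(K),\qquad I=\int\frac{H\re Q}{\kappa}\,dx,\qquad |I|\lesssim\sqrt{\frac{\cR\,(1+\ln s)}{\delta}} . \label{G2}
\end{equation}
Let $\Delta$ denote the increment between any two times of the interval. Equations (\ref{G1}) and (\ref{G2}) give the basic relation
\begin{equation}
\Big|\Delta\big(Y+\tfrac12\ln s+\tfrac12I\big)\Big|\lesssim K\Big(1+\frac{c_{\max}^2}{N^2}\Lambda_s^{1/2}\Big), \label{key}
\end{equation}
and in particular
\begin{equation}
|\Delta Y|\lesssim K\Lambda_s^{1/2}. \label{Y}
\end{equation}

On a time interval where $c\ge M/5$ we have $M=N\asymp c$, and no cancellation is needed. Take $H=\chi(\delta(X_0-x)/b)$ and $Z=0$, with $b$ so small that $\kappa^2\ge\frac34$ on the support. Then $H_x=O(\delta)$ and $DH=O(\delta/N)$ on a set of length $O(1/\delta)$. The estimates above give $\dot G-\dot Y=O(K\delta/N)$ and $G=O(K)$. So (\ref{Y}) holds here too.

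\paragraph{Motion with mass $2m$.}
The interval $[0,t']$ splits into $O(1)$ intervals of the two kinds, because the periods of (\ref{Newton}) are $\asymp N/\delta$. Hence $|Y|\lesssim K\Lambda^{1/2}$. The function $n'(X(t))$ has size and total variation $O(\delta)$. Integrating (\ref{Edot}) by parts and using (\ref{split}), we find on any subinterval
\begin{equation}
|\Delta\cE|+|\Delta\cR|\lesssim\delta\,(1+\operatorname{osc}Y). \label{osc}
\end{equation}
It follows that $K^2\lesssim\Lambda+K\Lambda^{1/2}$, that is,
\begin{equation}
K^2\lesssim\Lambda,\qquad\cR\lesssim\delta\Lambda,\qquad|Y|\lesssim\Lambda . \label{closed}
\end{equation}
For the trajectory put $W=\int_{X_0}^X\kappa\,dx$, so that $|W|\asymp|X-X_0|$. By (\ref{hb}) and (\ref{boot}),
\begin{align*}
\dot W&=\dot Y+\kappa(X_0)(\lambda-v)-\lambda\int_{X_0}^X\frac\sigma\kappa\,dx=\dot Y+O\Big(|\lambda-v|+\frac\delta M|W|\Big),\\
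|\dot\lambda-\dot v|&=|\sigma(X_0)|\lesssim(\delta/M)^2(1+|W|).
\end{align*}
Gronwall's inequality over a time $O(M/\delta)$ gives $|W|+(M/\delta)|\lambda-v|\lesssim\Lambda$. Since $\delta\Lambda\le\gamma_0$, all three inequalities (\ref{boot}) are strict for small $\gamma_0$. Hence $t'=t_1$. Part (i) follows from (\ref{split}), (\ref{prof}) and (\ref{closed}).

\paragraph{Energy loss and the shelf.}
Let $c_*$ be monotone. On the part of $[0,t_1]$ where $c_*\ge N/(10\Lambda)$, the function $\ln c$ changes by $O(\ln2\Lambda)$. By (\ref{Y}) and (\ref{osc}), $\cR$ changes there by $O(\delta\sqrt{\Lambda\ln2\Lambda})$. Both changes are within the error allowed in (\ref{loss}).

On the other part, (\ref{key}) applies with $c_{\max}/N\lesssim1/\Lambda$. There $n'(X)+F$ has size and total variation $O(\delta/\Lambda^2)$. Equations (\ref{Edot}), (\ref{split}) and (\ref{key}) then show that
\begin{equation}
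\Delta\mathcal D=O(\delta\Lambda^{1/2}),\qquad\mathcal D=\cR+F\ln s+FI . \label{D}
\end{equation}
Extend $H$ by zero for $x>X$, and $\bar f/f$ by $1$ outside $J$. Using $\kappa^2$ as the variable of integration gives $F^2\|H/\kappa\|^2=F\ln s+O(\delta)$. So $\mathcal D$ is, up to $O(\delta)$, a sum of squares:
\begin{equation}
\mathcal D=\frac12\Big\|P_1+\frac{FH}\kappa\Big\|^2+\frac12\Big\|P_2\frac{\bar f}f-\frac{FH}\kappa\Big\|^2+2k\|f'+k\tau f\|^2+O(\delta). \label{sq}
\end{equation}

Suppose that $c_*$ increases. Initially $s=O(1)$ and $\mathcal D=O(\delta)$, so $\mathcal D\lesssim\delta\Lambda^{1/2}$ throughout this part. The triangle inequality applied to (\ref{R}) and (\ref{sq}) gives
\[
\big|\sqrt{\cR}-\sqrt{F\ln s}\,\big|\lesssim\delta^{1/2}\Lambda^{1/4}.
\]
Thus $\cR=F\ln s+O(\delta\Lambda^{3/4})$, and (\ref{split}) gives (\ref{loss}). Moreover $\kappa^2=k^2+Fy[1+O(\Lambda^{-2})]$ on the support of $H$, so $\|FH/\kappa+n_{\rm sh}\|^2\lesssim\delta$. Part (iii) now follows from (\ref{sq}) and the first inequality in (\ref{prof}).

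Suppose that $c_*$ decreases. At the beginning of this part $\cR\lesssim\delta\sqrt{\Lambda\ln2\Lambda}$, so $FI=O(\delta\Lambda^{4/5})$ by (\ref{G2}). At its end $s=O(1)$ and $FI=O(\delta\Lambda^{1/2})$. By (\ref{D}), the final value of $\cR$ equals the initial value of $F\ln s$ up to $O(\delta\Lambda^{4/5})$. This proves (ii) and completes the proof of the Theorem.

To deduce the Corollary we return to the original units. Given $\delta\to0$, condition (\ref{sharp}) is equivalent to $\delta\ln(1/u)\to0$. Indeed both hold if $u\ge\epsilon^{1/4}$, and otherwise $\ln(1/u)\asymp\ln(1/\epsilon)$. If the condition holds, part (i) shows that the deformation tends to zero.

If it fails, then $\delta\ln(1/u)\ge2\gamma_1$ along a subsequence, for some $0<\gamma_1\le\gamma_0/2$. Release the soliton at rest, and choose $t_1$ in the first quarter period so that
\[
c_*(t_1)=ue^{\gamma_1/\delta}\le\sqrt u .
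\]
Then $\delta\Lambda\to\gamma_1$ and $u\to0$, so part (iii) applies, with error $o(u^3)$. The shelf satisfies $u^{-3}\int n_{\rm sh}^2dx\to\gamma_1F/\epsilon$, a positive constant. Its height is $O(\delta u^2)$, so its overlap with any soliton profile of depth $O(u)$ is $o(u^3)$. The lower limit of the deformation along the subsequence is therefore at least $\gamma_1F/\epsilon$. This proves the Corollary.

\smallskip
In conclusion, over any fixed number of oscillations a trapped grey soliton is a Landau quasiparticle of mass $2m$ down to depths $u/c_0\sim[(\xi/L)\ln(L/\xi)]^{1/3}$. Between this scale and $(\xi/L)^{1/3}$ the local adiabatic parameter $\delta$ is still small. Nevertheless a soliton released at its turning point gives up a finite fraction of its energy before it reaches the centre, because it loses the same amount for every doubling of the local sound speed. The exact loss (\ref{loss}) has been established for the first monotone part of the orbit. For later times, when the emitted sound can return to the soliton, we have only the bound (\ref{law}). The evolution after $\delta\Lambda$ exceeds $\gamma_0$ is not covered.

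\end{document}
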